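\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[authoryear,round]{natbib}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\ord}{ord}
\newcommand{\HH}{\mathcal H}
\newcommand{\Id}{\mathrm I}
\newcommand{\PP}{\mathrm P}
\numberwithin{equation}{section}

\title{A short proof of the representation theorems for I(1) and I(2) autoregressive Hilbertian processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the Granger-Johansen representation theorems of Beare and Seo for autoregressive processes in a complex separable Hilbert space. The proof rests on one elimination step, which lowers the order of a pole by exactly one. Performed once, it gives the necessary and sufficient I(1) conditions and the residue. Performed twice, it gives the I(2) conditions and closed formulas for both trend coefficients. Neither the analytic Fredholm theorem nor a system of equations for unknown Laurent coefficients is needed. We also identify the solutions whose representation is free of a transient term.
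\end{abstract}

\section{Introduction}

The Granger-Johansen representation theorem says when an autoregression with a unit root generates an integrated process, and in which directions its stochastic trends point. The I(1) version was put forward by \citet{EG87} and established in its modern form by \citet{J91}. The I(2) version is due to \citet{J92}. Since \citet{S91} it has been understood that such results concern the pole at one of the inverse of the autoregressive polynomial. The I(2) case is much the heavier of the two. Its rank condition contains a correction term, and the coefficient of its I(1) trend, computed by \citet{J09}, is a sum of nine terms.

Building on \citet{BSS17}, \citet{BS20} carried both theorems over to Hilbert space. Their proof obtains a Laurent series from the analytic Fredholm theorem, multiplies it by the autoregressive polynomial, and studies the resulting equations for the unknown coefficients. Each of the two pole orders needs its own cycle of implications. In the I(2) case the residue is then extracted from four coupled equations, one piece at a time, on three complementary subspaces.

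Other treatments reach greater generality. \citet{FP20} handle poles of every order by a recursive orthogonal decomposition, and \citet{S23b} solves the coefficient equations in Banach space. Both start from the analytic Fredholm theorem. \citet{S23a} passes to the companion form and then translates back. \citet{HBFBA25} and \citet{HB26} use spectral projections of linear pencils and allow essential singularities; their coefficients are specified as solutions to a system of fundamental equations. Nearest in spirit to our argument is \citet{S25}, who lowers the order of the pole by repeatedly dividing out a perturbed identity. His conditions and coefficients are expressed through the resulting quotients, which act on the whole space, rather than through the operators appearing in the theorems of Beare and Seo.

In this paper we prove the four theorems of \citet{BS20}, and their corollary, from one lemma. Given an analytic operator-valued function \(A\), we solve that part of the equation \(A(w)x=y\) which remains solvable at \(w=0\), and divide what is left by \(w\). The result is an analytic function \(A^\sharp\) acting from the kernel of \(A(0)\) to its cokernel. Its inverse has a pole of order exactly one less, and an explicit identity recovers \(A^{-1}\) from it. When \(A\) is the autoregressive polynomial centered at one, the operators whose invertibility defines the I(1) and I(2) conditions turn out to be
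\[
A^\sharp(0)\qquad\text{and}\qquad A^{\sharp\sharp}(0).
\]
Necessity and sufficiency thus come together, for both orders, and the existence of the pole is a by-product. The nine-term formula follows on substituting one first-order expansion into another. The only fact about compact operators that we use is the Fredholm alternative for a single operator.

The elimination step is classical. It is the Schur complement, also known under the names of Lyapunov and Schmidt, Feshbach and Grushin; see \citet{SZ07}. Its repeated use to expand a singular inverse is familiar from the work of \citet{JN01} on Schr\"odinger resolvents, and related reductions appear in \citet{H71} and \citet{AHH01}. Block inversion was used for finite dimensional cointegrated systems by \citet{FZ02} and \citet{J09}. Our contribution is to write the step in a form whose Taylor coefficients are already the operators of the I(2) theory, so that the Hilbert space theorems can be read off. We prove the lemma in full.

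One point in the statements needs care. \citet{BS20} display no transient term, and their proof applies a filter to the whole past of the process. For arbitrary initial values a transient is present, as in \citet{H05} and \citet{HBFBA25}. We include it and determine exactly when it vanishes. The representations of Beare and Seo are therefore obtained for every solution for which they are true.

Section \ref{sprelim} fixes notation. Sections \ref{sI1} and \ref{sI2} state the I(1) and I(2) results, and Section \ref{sconc} comments on the scope of the method. The elimination lemma is in Appendix \ref{aelim} and the remaining proofs are in Appendix \ref{aproofs}.

\section{Preliminaries}\label{sprelim}

Throughout, \(\HH\) is a complex separable Hilbert space whose inner product is linear in the second argument. Operators are linear and bounded, \(\Id\) is the identity, and \(\PP_V\) is the orthogonal projection on a closed subspace \(V\). Direct sums \(V\oplus W\) need not be orthogonal. Inclusions of subspaces are suppressed when operators are composed.

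If \(A\) has closed range, its Moore-Penrose inverse \(A^+\) is the operator that vanishes on \((\ran A)^\perp\) and inverts the bijection \(A:(\ker A)^\perp\to\ran A\). Thus \(AA^+=\PP_{\ran A}\) and \(\ran A^+=(\ker A)^\perp\). The Fredholm alternative states that if \(\Id-A\) is compact, then \(\ran A\) is closed and \(\dim\ker A=\dim(\ran A)^\perp<\infty\) \citep[see][ch.\ XI]{GGK90}. We also use elementary facts about analytic operator-valued functions: the inverse is analytic where it exists, an isolated singularity near which the function is bounded is removable, and Cauchy's estimates hold.

Let \(L^2_\HH\) be the Banach space of centered random elements of \(\HH\) with norm \((E\Vert\cdot\Vert^2)^{1/2}\). Call a sequence \((Y_t,t\in\mathbb Z)\) in \(L^2_\HH\) \emph{tempered} if \(\Vert Y_{-n}\Vert_{L^2_\HH}=O(a^n)\) as \(n\to\infty\) for every \(a>1\). This is a one-sided form of the subexponential growth condition used by \citet{HB26}. If \(F(z)=\sum_{k\ge0}F_kz^k\) is analytic on a disk about zero of radius greater than one, then \(\Vert F_k\Vert\) decays geometrically. The filter
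\[
F(L)Y_t=\sum_{k=0}^\infty F_kY_{t-k}
\]
therefore converges absolutely on tempered sequences and maps them to tempered sequences. By rearrangement of absolutely convergent series, composing filters corresponds to multiplying functions. We write \(\Delta=1-L\), and define the cumulation \(SY\) by \((SY)_0=0\) and \(\Delta SY=Y\). It is tempered if \(Y\) is, and \((SY)_t=\sum_{s=1}^tY_s\) for \(t\ge1\).

\section{I(1) autoregressive Hilbertian processes}\label{sI1}

Fix \(p\in\mathbb N\) and operators \(\Phi_1,\ldots,\Phi_p\) on \(\HH\). We study the law of motion
\begin{equation}\label{arp}
X_t=\sum_{j=1}^p\Phi_jX_{t-j}+\varepsilon_t,
\end{equation}
whose autoregressive polynomial is \(\Phi(z)=\Id-\sum_{j=1}^pz^j\Phi_j\). The hypotheses are those of \citet{BS20}.

\begin{assumption}\label{ass}
(i) The innovations \((\varepsilon_t,t\in\mathbb Z)\) are iid in \(L^2_\HH\) and their covariance operator is positive definite. (ii) Each \(\Phi_j\) is compact, and \(z=1\) is the one and only point of the closed unit disk at which \(\Phi(z)\) is not invertible.
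\end{assumption}

\begin{definition}
A \emph{solution} is a sequence \((X_t,t\ge1-p)\) in \(L^2_\HH\) satisfying \eqref{arp} for \(t\ge1\). It \emph{has a tempered past} if it agrees for \(t\ge1\) with a tempered sequence satisfying \eqref{arp} for all \(t\in\mathbb Z\).
\end{definition}

\begin{definition}
A sequence of complex random variables is I(0) if it can be written as \(\sum_{k\ge0}f_k\varepsilon_{t-k}\), with innovations as in Assumption \ref{ass}(i) and bounded linear functionals \(f_k\) such that \(\sum_kk\Vert f_k\Vert<\infty\) and \(\sum_kf_k\ne0\). It is I(\(d\)) if its \(d\)th difference is I(0).
\end{definition}

Put
\[
\Pi_0=\Phi(1),\qquad\Pi_1=\Phi^{(1)}(1),\qquad\alpha_1=\ran\Pi_0,\qquad\beta_1=(\ker\Pi_0)^\perp,
\]
and let \(\Lambda_1:\beta_1^\perp\to\alpha_1^\perp\) be the restriction of \(\PP_{\alpha_1^\perp}\Pi_1\). When \(\Phi(z)^{-1}\) has a pole of order \(d\) at one, we separate its principal and analytic parts by writing
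\begin{equation}\label{laurent}
\Phi(z)^{-1}=\sum_{k=1}^d(z-1)^{-k}\Upsilon_{-k}+\tilde\Psi(z),
\end{equation}
and we set \(\nu_t=\tilde\Psi(L)\varepsilon_t\). We will see that \(\tilde\Psi\) is analytic on a disk about zero of radius greater than one. Hence the series defining \(\nu_t\) converges in \(L^2_\HH\), and \((\nu_t)\) is stationary.

\begin{thm}\label{rep1}
Let Assumption \ref{ass} hold and let \(\Phi(z)^{-1}\) have a simple pole at one. Every solution can be written as
\begin{equation}\label{r1}
X_t=Z_0-\Upsilon_{-1}\sum_{s=1}^t\varepsilon_s+\nu_t+\rho_t,\qquad t\ge1,
\end{equation}
where \(Z_0\in L^2_\HH\) and \(\rho_t\to0\) geometrically in \(L^2_\HH\). The transient \(\rho_t\) is zero for all \(t\ge1\) if and only if the solution has a tempered past. In addition:
\begin{itemize}
\item[(1)] \(\ran\Upsilon_{-1}=\beta_1^\perp\), a nonzero finite dimensional space.
\item[(2)] If \(Z_0\) takes values in \(\beta_1^\perp\), then \((\langle x,X_t-\rho_t\rangle,t\ge1)\) is \(\mathrm I(0)\) for nonzero \(x\in\beta_1\) and \(\mathrm I(1)\) for \(x\notin\beta_1\).
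\end{itemize}
\end{thm}

With \(\rho_t=0\) this is Theorem 3.1 of \citet{BS20}. The next example shows why \(\rho_t\) is needed when the initial values are arbitrary.

\begin{example}
Take \(\HH=\mathbb C^2\), \(p=1\), \(\Phi_1=\operatorname{diag}(1,1/2)\) and \(X_0=0\). Then \(\Upsilon_{-1}=\operatorname{diag}(-1,0)\) and \(\nu_t=\operatorname{diag}(0,1)\sum_{k\ge0}2^{-k}\varepsilon_{t-k}\). Solving \eqref{arp} forward gives
\[
X_t=-\Upsilon_{-1}\sum_{s=1}^t\varepsilon_s+\nu_t-2^{-t}\nu_0.
\]
Since \(\nu_0\ne0\), the last term cannot be absorbed into \(Z_0\).
\end{example}

The pole hypothesis can be checked by means of the following two results, which are Theorem 3.2 and Corollary 3.1 of \citet{BS20}.

\begin{thm}\label{pole1}
Under Assumption \ref{ass}(ii), these statements are equivalent.
\begin{itemize}
\item[(1)] \(\Phi(z)^{-1}\) has a simple pole at one.
\item[(2)] \(\Lambda_1\) is bijective.
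\item[(3)] \(\HH=\alpha_1\oplus\Pi_1\beta_1^\perp\).
\item[(4)] \(\HH=\alpha_1+\Pi_1\beta_1^\perp\).
\end{itemize}
When they hold, \(\Upsilon_{-1}=\Lambda_1^{-1}\PP_{\alpha_1^\perp}\).
\end{thm}

\begin{cor}\label{cor1}
Under Assumption \ref{ass}(ii) with \(p=1\), each of the conditions
\[
\HH=\alpha_1\oplus\beta_1^\perp,\qquad\HH=\alpha_1+\beta_1^\perp,\qquad\alpha_1\cap\beta_1^\perp=\{0\}
\]
is equivalent to \(\Phi(z)^{-1}\) having a simple pole at one. When they hold, \(-\Upsilon_{-1}\) is the projection on \(\beta_1^\perp\) along \(\alpha_1\).
\end{cor}

\section{I(2) autoregressive Hilbertian processes}\label{sI2}

The I(2) results involve the spaces
\[
\alpha_2=\alpha_1+\Pi_1\beta_1^\perp,\qquad\beta_2=\beta_1+\Pi_1^\ast\alpha_1^\perp
\]
and the operators
\[
\Pi_2=\tfrac12\Phi^{(2)}(1)-\Pi_1\Pi_0^+\Pi_1,\qquad
\Pi_3=\tfrac16\Phi^{(3)}(1)-\Pi_1\Pi_0^+\Pi_1\Pi_0^+\Pi_1.
\]
Let \(\Lambda_2:\beta_2^\perp\to\alpha_2^\perp\) be the restriction of \(\PP_{\alpha_2^\perp}\Pi_2\). The two theorems below correspond to Theorems 4.1 and 4.2 of \citet{BS20}.

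\begin{thm}\label{rep2}
Let Assumption \ref{ass} hold and let \(\Phi(z)^{-1}\) have a pole of order two at one. Every solution can be written as
\begin{equation}\label{r2}
X_t=Z_0+tZ_1+\Upsilon_{-2}\sum_{s=1}^t\sum_{r=1}^s\varepsilon_r-\Upsilon_{-1}\sum_{s=1}^t\varepsilon_s+\nu_t+\rho_t,\qquad t\ge1,
\end{equation}
where \(Z_0,Z_1\in L^2_\HH\) and \(\rho_t\to0\) geometrically in \(L^2_\HH\). The transient \(\rho_t\) is zero for all \(t\ge1\) if and only if the solution has a tempered past. In addition:
\begin{itemize}
\item[(1)] \(\ran\Upsilon_{-2}=\beta_2^\perp\), a nonzero finite dimensional space.
\item[(2)] If \(Z_0\) and \(Z_1\) take values in \(\beta_2^\perp\), then \((\langle x,X_t-\rho_t\rangle,t\ge1)\) is \(\mathrm I(0)\) or \(\mathrm I(1)\) for nonzero \(x\in\beta_2\), and \(\mathrm I(2)\) for \(x\notin\beta_2\).
\end{itemize}
\end{thm}

\begin{thm}\label{pole2}
Under Assumption \ref{ass}(ii), if \(\Phi(z)^{-1}\) does not have a simple pole at one, these statements are equivalent.
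\begin{itemize}
\item[(1)] \(\Phi(z)^{-1}\) has a pole of order two at one.
\item[(2)] \(\Lambda_2\) is bijective.
\item[(3)] \(\HH=\alpha_2\oplus\Pi_2\beta_2^\perp\).
\item[(4)] \(\HH=\alpha_2+\Pi_2\beta_2^\perp\).
\end{itemize}
When they hold, put \(N_1=\Lambda_1^+\PP_{\alpha_1^\perp}\) and \(N_2=\Lambda_2^{-1}\PP_{\alpha_2^\perp}\). Then \(\Upsilon_{-2}=N_2\) and
\begin{align}
\Upsilon_{-1}={}&N_1-\left[N_1\Pi_2+\Pi_0^+\Pi_1\right]N_2-N_2\left[\Pi_2N_1+\Pi_1\Pi_0^+\right]\notag\\
&+N_2\left[\Pi_1\Pi_0^+\Pi_2+\Pi_2\Pi_0^+\Pi_1+\Pi_2N_1\Pi_2-\Pi_3\right]N_2.\label{nine}
\end{align}
\end{thm}

\begin{remark}
The proof explains these expressions. One elimination turns \(\Phi(1+w)\) into a function between finite dimensional spaces, namely the restriction to \(\beta_1^\perp\) of
\[
\PP_{\alpha_1^\perp}\left(\Pi_1+w\Pi_2+w^2\Theta+\cdots\right),\qquad
\Theta=\Pi_3-\Pi_1\Pi_0^+\Pi_2-\Pi_2\Pi_0^+\Pi_1.
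\]
The I(2) condition for \(\Phi\) is the I(1) condition for this function, and the correction term in \(\Pi_2\) is the first effect of the eliminated variables.
\end{remark}

\section{Concluding remarks}\label{sconc}

Compactness enters our proofs only to ensure that \(\Pi_0\) has closed range, with kernel and cokernel of the same finite dimension. The proofs therefore apply unchanged to the unit roots of finite type considered by \citet{FP20}.

The elimination can also be repeated. After the first step all spaces are finite dimensional, so Lemma \ref{elim} always applies. The pole has order \(d\) exactly when the \(d\)th reduced function is the first to be invertible at zero. We have not shown that some such \(d\) must exist. That is what the analytic Fredholm theorem supplies, and none of the results above depends on it.

\appendix
\section{Mathematical appendix}

\subsection{Inversion of operator-valued functions}\label{aelim}

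Let \(A(w)=\sum_{k\ge0}w^kA_k\) be analytic near zero, with values in the operators from one Hilbert space to another. Let \(\ord A\) be the least integer \(d\ge0\) such that \(w^dA(w)^{-1}\) exists and is bounded on a punctured neighborhood of zero, or \(\infty\) if there is none. Because bounded singularities are removable, \(\ord A=0\) if and only if \(A_0\) is invertible, and \(\ord A=d\in\mathbb N\) if and only if \(A(w)^{-1}\) has a pole of order \(d\) at zero.

Suppose that \(A_0\) has closed range, and write
\[
G=A_0^+,\qquad\mathcal K=\ker A_0,\qquad\mathcal C=(\ran A_0)^\perp,\qquad P=\PP_{\mathcal C}=\Id-A_0G.
\]
With \(W=A(w)-A_0\) and \(w\) small, define the analytic function \(T=W(\Id+GW)^{-1}\). Then
\[
(\Id+GW)^{-1}=\Id-GT,\qquad T=W-WGT.
\]
The second identity gives \(T=wT_1+w^2T_2+\cdots\), with
\begin{equation}\label{T}
T_1=A_1,\qquad T_2=A_2-A_1GA_1,\qquad T_3=A_3-A_1GT_2-A_2GA_1.
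\end{equation}
The \emph{reduction} of \(A\) is the analytic function
\begin{equation}\label{sharp}
A^\sharp(w)=w^{-1}PT\big|_{\mathcal K}=P\left(T_1+wT_2+w^2T_3+\cdots\right)\big|_{\mathcal K},
\end{equation}
whose values are operators from \(\mathcal K\) to \(\mathcal C\).

\begin{lem}\label{elim}
Suppose that \(A_0\) has closed range and is not invertible.
\begin{itemize}
\item[(a)] \(\ord A=1+\ord A^\sharp\). In particular, \(\ord A=1\) if and only if \(A^\sharp(0)\) is invertible.
\item[(b)] If \(m=\ord A^\sharp\) is finite, then as \(w\to0\),
\begin{equation}\label{lift}
A(w)^{-1}=G+w^{-1}(\Id-wGA_1)\,A^\sharp(w)^{-1}P\,(\Id-wA_1G)+O(|w|^{1-m}).
\end{equation}
\item[(c)] If \(A^\sharp(0)\) is invertible and \(N=A^\sharp(0)^{-1}P\), then
\begin{equation}\label{simple}
A(w)^{-1}=w^{-1}N+\left(G-GA_1N-NA_1G-NT_2N\right)+O(|w|).
\end{equation}
\end{itemize}
\end{lem}

\begin{proof}
Fix a small \(w\ne0\). The operator \(\Id-GT\) is invertible, and
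\[
A(\Id-GT)=A_0(\Id-GT)+T=A_0+PT.
\]
Substitute \(x=(\Id-GT)u\) in the equation \(Ax=y\). Its components in \(\ran A_0\) and \(\mathcal C\) are \(A_0u=A_0Gy\) and \(PTu=Py\). The first says that \(u=Gy+k\) with \(k\in\mathcal K\). The second then reads
\[
wA^\sharp k=P(\Id-TG)y.
\]
So solutions \(x\) correspond one-to-one to solutions \(k\). The right-hand side equals \(y\) for \(y\in\mathcal C\), and hence takes every value in \(\mathcal C\). It follows that \(A(w)\) is bijective if and only if \(A^\sharp(w)\) is. In that case
\begin{equation}\label{schur}
A^{-1}=(\Id-GT)\left[G+w^{-1}(A^\sharp)^{-1}P(\Id-TG)\right],\qquad
(A^\sharp)^{-1}=w\,\PP_{\mathcal K}A^{-1}\big|_{\mathcal C},
\end{equation}
where the second identity follows from the first because \(\PP_{\mathcal K}G=0\) and \(G|_{\mathcal C}=0\).

By \eqref{schur}, for each \(d\ge1\) the function \(w^dA^{-1}\) is bounded near zero if and only if \(w^{d-1}(A^\sharp)^{-1}\) is. Since \(\ord A\ge1\), this proves (a). For (b), insert \(T=wA_1+O(|w|^2)\) in the first identity in \eqref{schur}. For (c), take \(m=0\) in \eqref{lift} and note that the Neumann series gives \(A^\sharp(w)^{-1}P=N-wNT_2N+O(|w|^2)\).
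\end{proof}

\subsection{Proofs}\label{aproofs}

We prove the pole theorems first, since the representation theorems depend on them. From now on
\[
A(w)=\Phi(1+w),\qquad B=A^\sharp,\qquad P_j=\PP_{\alpha_j^\perp}.
\]
By the Fredholm alternative, \(A_0=\Pi_0\) has closed range, and \(\mathcal K=\beta_1^\perp\) and \(\mathcal C=\alpha_1^\perp\) have the same finite dimension. By \eqref{T} we have \(T_1=\Pi_1\) and \(T_2=\Pi_2\). Substituting \(A_2=\Pi_2+\Pi_1\Pi_0^+\Pi_1\) in the expression for \(T_3\) gives
\begin{equation}\label{theta}
T_3=\Theta=\Pi_3-\Pi_1\Pi_0^+\Pi_2-\Pi_2\Pi_0^+\Pi_1.
\end{equation}
Thus the first three Taylor coefficients of \(B\) are
\begin{equation}\label{B}
B_0=\Lambda_1,\qquad B_1=P_1\Pi_2\big|_{\beta_1^\perp},\qquad B_2=P_1\Theta\big|_{\beta_1^\perp}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{pole1}]
Since \(\Pi_0\) is not invertible and \(A^\sharp(0)=\Lambda_1\), Lemma \ref{elim}(a) gives \((1)\Leftrightarrow(2)\), and Lemma \ref{elim}(c) gives the residue.

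Condition (4) says that \(\Lambda_1\) is onto. As its domain and codomain have the same finite dimension, this is equivalent to (2). Finally, if \(\Lambda_1\) is injective, then \(x\in\beta_1^\perp\) and \(\Pi_1x\in\alpha_1\) force \(x=0\), so the sum in (4) is direct. Hence \((2)\Leftrightarrow(3)\Leftrightarrow(4)\).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
Here \(\Pi_1=\Pi_0-\Id\), which equals \(-\Id\) on \(\beta_1^\perp\). The first two conditions are therefore (3) and (4) of Theorem \ref{pole1}. The third says that \(\Lambda_1=-P_1|_{\beta_1^\perp}\) is injective, or equivalently bijective. The operator \(-\Lambda_1^{-1}P_1\) is zero on \(\alpha_1\) and is the identity on \(\beta_1^\perp\).
\end{proof}

\begin{proof}[Proof of Theorem \ref{pole2}]
The spaces \(\alpha_2\) and \(\beta_2\) are closed, each being the sum of a closed space and a finite dimensional one. Directly from their definitions,
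\begin{align*}
\beta_2^\perp&=\{x\in\beta_1^\perp:\Pi_1x\perp\alpha_1^\perp\}=\ker\Lambda_1,\\
\alpha_2^\perp&=\{y\in\alpha_1^\perp:y\perp\Pi_1\beta_1^\perp\}=\alpha_1^\perp\cap(\ran\Lambda_1)^\perp.
\end{align*}
These are the kernel and cokernel of \(B_0\), so they have the same finite dimension. The second paragraph of the proof of Theorem \ref{pole1}, with subscripts 2, now gives \((2)\Leftrightarrow(3)\Leftrightarrow(4)\).

Since \(P_2P_1=P_2\), equations \eqref{sharp} and \eqref{B} give \(B^\sharp(0)=\Lambda_2\). The operator \(B_0=\Lambda_1\) is not invertible, by hypothesis and Theorem \ref{pole1}. Applying Lemma \ref{elim}(a) to \(A\) and then to \(B\), we get \(\ord A=2+\ord B^\sharp\). This is \((1)\Leftrightarrow(2)\).

Now assume (2). Apply Lemma \ref{elim}(c) to \(B\). The roles of \(G\), \(N\), \(A_1\) and \(T_2\) are played by \(\Lambda_1^+\), \(N_2|_{\alpha_1^\perp}\), \(B_1\) and
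\[
B_2-B_1\Lambda_1^+B_1=P_1(\Theta-\Pi_2N_1\Pi_2)\big|_{\beta_1^\perp}.
\]
Composing \eqref{simple} on the right with \(P_1\), and using \(\Lambda_1^+P_1=N_1\) and \(N_2P_1=N_2\), we obtain \(B(w)^{-1}P_1=w^{-1}N_2+\Gamma+O(|w|)\), where
\[
\Gamma=N_1-N_1\Pi_2N_2-N_2\Pi_2N_1-N_2(\Theta-\Pi_2N_1\Pi_2)N_2.
\]
Insert this in \eqref{lift} with \(m=1\):
\[
\Phi(1+w)^{-1}=(\Id-w\Pi_0^+\Pi_1)\left(w^{-2}N_2+w^{-1}\Gamma\right)(\Id-w\Pi_1\Pi_0^+)+O(1).
\]
Therefore \(\Upsilon_{-2}=N_2\) and \(\Upsilon_{-1}=\Gamma-\Pi_0^+\Pi_1N_2-N_2\Pi_1\Pi_0^+\). By \eqref{theta}, this is \eqref{nine}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{rep1} and \ref{rep2}]
Let \(d\in\{1,2\}\) be the order of the pole. We have shown that \(\Upsilon_{-d}=\Lambda_d^{-1}P_d\). Its range is \(\beta_d^\perp\), which is finite dimensional, and is nonzero because \(\Upsilon_{-d}\ne0\). This is claim (1).

\emph{The representation.} The point one, together with the points at which \(\Phi\) is invertible, forms an open set containing the closed unit disk. So \(\tilde\Psi(z)\) and \(\Psi(z)=(1-z)^d\Phi(z)^{-1}\) are analytic on a larger disk, and on tempered sequences
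\[
\Psi(L)\Phi(L)=\Phi(L)\Psi(L)=\Delta^d.
\]
Also, by \eqref{laurent} and the fact that \(\Delta S\) is the identity, every tempered \(\eta\) satisfies
\begin{equation}\label{BN}
\Psi(L)S^d\eta=\sum_{k=1}^d(-1)^k\Upsilon_{-k}S^k\eta+\tilde\Psi(L)\eta.
\end{equation}
Extend the solution by \(X_t=0\) for \(t\le-p\), and put \(\eta=\Phi(L)X\), so that \(\eta_t=\varepsilon_t\) for \(t\ge1\). Then
\[
\Delta^d\left(X-\Psi(L)S^d\eta\right)=\Psi(L)\eta-\Psi(L)\eta=0.
\]
Hence \(X-\Psi(L)S^d\eta\) is a polynomial \(q_t=\sum_{j<d}t^jZ_j\) with coefficients in \(L^2_\HH\). For \(t\ge1\) we have \((S^k\eta)_t=(S^k\varepsilon)_t\). Writing \(Y=\Psi(L)S^d\varepsilon\), we conclude from \eqref{BN} that
\[
X_t=q_t+Y_t+\rho_t,\qquad\rho_t=\sum_{s\le0}\tilde\Psi_{t-s}(\eta_s-\varepsilon_s),\qquad t\ge1,
\]
where the \(\tilde\Psi_k\) are the Taylor coefficients of \(\tilde\Psi\) at zero. Expanding \(Y\) by \eqref{BN} gives \eqref{r1} or \eqref{r2}. The \(\eta_s-\varepsilon_s\) are bounded in \(L^2_\HH\) and the \(\tilde\Psi_k\) decay geometrically, so \(\rho_t\) does too. The terms \(q\) and \(\rho\) are unique, since a polynomial that tends to zero is zero.

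\emph{The transient.} If the solution has a tempered past, run the same argument with the two-sided sequence in place of the extension by zero. Then \(\eta=\varepsilon\), so \(\rho=0\). Conversely, suppose that \(\rho=0\). Since \(\Phi(L)Y=\varepsilon\), the polynomial \(\Phi(L)q\) vanishes for \(t>p\), and hence everywhere. So \(q+Y\) is a tempered sequence that satisfies \eqref{arp} on \(\mathbb Z\) and agrees with \(X\) for \(t\ge1\).

\emph{Claim (2).} For \(x\ne0\) write \(x^\ast=\langle x,\cdot\rangle\). Let \(m\) be the largest \(k\in\{1,\ldots,d\}\) with \(x^\ast\Upsilon_{-k}\ne0\), or \(m=0\) if there is none. By \eqref{laurent} and \eqref{BN},
\[
\Delta^mx^\ast Y=f(L)\varepsilon,\qquad f(z)=(1-z)^mx^\ast\Phi(z)^{-1},
\]
and \(f\) is analytic on a disk about zero of radius greater than one. If \(m\ge1\), then \(f(1)=(-1)^mx^\ast\Upsilon_{-m}\ne0\). If \(m=0\), then \(f(1)\Phi(1)=x^\ast\), so again \(f(1)\ne0\). Thus \(x^\ast Y\) is I(\(m\)). By claim (1), \(m<d\) exactly when \(x\in\beta_d\), and in that case \(x^\ast q=0\) by the hypothesis on the \(Z_j\). Otherwise \(m=d\) and \(\Delta^dq=0\). In both cases \(x^\ast(X-\rho)=x^\ast(q+Y)\) is I(\(m\)), as required.
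\end{proof}

\end{document}
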